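\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\NE}{\overline{NE}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Graded Families and Extremal Rays of $\Mb_{5,1}$ and $\Mb_{6,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of Jensen's theorems that the Weierstrass divisor on $\Mb_{5,1}$ and the divisor of nodes of plane sextics on $\Mb_{6,1}$ generate extremal rays of the pseudoeffective cones. In each case the divisor is cut out by the only coordinate of negative degree on a graded space of equations.
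\end{abstract}
\maketitle

\section{Introduction}

Much of the birational geometry of a projective variety $X$ is recorded in $\NE(X)$, the closure of its cone of effective divisors. For the moduli spaces of curves this cone is known in very few cases, and it is often hard to decide whether a given geometric divisor lies on an extremal ray. The survey \cite{Survey} describes the problem and its history.

In \cite{Jensen}, Jensen settled the question for two divisors on moduli spaces of pointed curves. In this paper we derive both of his results from one elementary fact about homogeneous polynomials.

\begin{definition}
The \textbf{Weierstrass divisor} $W=BN^1_{5,(0,5)}\subset\Mb_{5,1}$ is the closure of the set of smooth pointed curves $(C,p)$ with $h^0(C,\omega_C(-5p))>0$.
\end{definition}

\begin{theorem}\label{Genus5}
The divisor $W$ is rigid, and its class spans an extremal ray of $\NE(\Mb_{5,1})$.
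\end{theorem}

The second divisor consists of curves whose marked point is a double point of a plane sextic model. Its class was computed by Tarasca \cite{Tarasca}.

\begin{definition}
The divisor $D_6\subset\Mb_{6,1}$ is defined by the closure of the set of smooth pointed curves $(C,p)$ such that $h^0(C,L-p-p')\geq2$ for some $g^2_6$ $L$ and some $p'\in C$.
\end{definition}

\begin{theorem}\label{Genus6}
The divisor $D_6$ is rigid, and its class spans an extremal ray of $\NE(\Mb_{6,1})$.
\end{theorem}

Jensen constructs rational fibrations of the two spaces, factors them through birational contractions, and applies a criterion based on the negativity lemma. In genus 6 he also follows a degeneration to the Gieseker--Petri divisor. In genus 5 he uses variation of GIT, test curves, and divisor classes computed by Cukierman and Logan. We know of no other proofs. Chen's argument with Teichm\"uller curves \cite[Theorem 4.3]{Chen} treats the Weierstrass divisor for $2\leq g\leq4$. Polishchuk \cite{Polishchuk} contracts it by a rational map in every genus, but does not deduce extremality in genus 5.

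Our strategy is to write down equations for pointed curves and to grade their coefficients. We arrange that one coefficient $\ep$ has negative degree, that the others have nonnegative degree, and that our divisor is given by $\ep=0$. The equation of any other prime divisor contains a monomial without $\ep$, so its degree is nonnegative. Degree therefore separates our divisor from all the others, and extremality follows. No quotients, birational contractions or divisor class formulas enter the proofs of the two theorems.

Several ingredients are borrowed. The degree argument is of Hilbert--Mumford type, like the use of characters in \cite{AFS}. Graded parameter spaces of pointed curves go back to Pinkham \cite{Pinkham} and are central to \cite{Polishchuk}. The convexity step is the one from the covering curve criterion \cite[Lemma 4.1]{CC}. In genus 5 we use osculating coordinates, as Jensen does, but with weights $(0,1,2,3,5)$ where his are equivalent to $(0,1,2,3,4)$. To include trigonal curves we use the well-known Pfaffian equations, for which see \cite{Tenni}.

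Section 2 contains the criterion for extremality. We apply it to $\Mb_{6,1}$ in Section 3 and to $\Mb_{5,1}$ in Section 4. At the end of Section 4 we also recover Jensen's description of his genus 5 fibration.

Notation: We work over $\CC$. A nodal curve is allowed to be smooth. A prime divisor $D$ is \emph{rigid} if $mD$ is the only effective divisor in its numerical class for every $m>0$.

\section{Graded Families}

Let $X=\Mb_{g,1}$. This variety is normal, projective and $\mathbb{Q}$-factorial. Since $H^1(X,\mathbb{Q})=0$ \cite{AC}, every numerically trivial divisor has a principal multiple.

Let $V$ be an affine space whose coordinates have been assigned integer degrees, so that $\CC^*$ acts on $V$. We assume that one coordinate $\ep$ has degree $-1$ and that all the others have degree $\geq0$.

\begin{proposition}\label{Criterion}
Let $U\subset V$ be an invariant open set, $f:U\to X$ a morphism that is constant on orbits, and $D\subset X$ a prime divisor. Suppose that
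\begin{enumerate}
\item[(a)] $f(U)$ contains a dense subset of $D$;
\item[(b)] $V\setminus U$ contains no hypersurface;
\item[(c)] $\ep$ vanishes on $f^{-1}(D)$.
\end{enumerate}
Then $D$ is rigid and spans an extremal ray of $\NE(X)$.
\end{proposition}

\begin{proof}
By (a) and (c), no prime divisor contains $f(U)$. Let $E$ be a Cartier divisor on $X$. By (b), $f^*E$ is the divisor of a rational function $P_E$ on $V$ that is unique up to a scalar, and $P_E$ is a polynomial if $E$ is effective. Since $f^*E$ is invariant, $P_E$ is homogeneous. Set $w(E)=\deg P_E$. If $E=\operatorname{div}\varphi$, then $P_E=\varphi\circ f$ has degree zero. Hence $w$ extends to a linear function on $N^1(X)_{\mathbb{R}}$.

For a Cartier multiple $mD$, conditions (a) and (c) give $P_{mD}=\ep^k$ with $k>0$. Thus $w(D)<0$. If $E\neq D$ is a prime divisor, choose $\xi\in U$ with $f(\xi)\in D\setminus E$. Then $\ep(\xi)=0$, while $P_{mE}(\xi)\neq0$ for a Cartier multiple $mE$. Some monomial of $P_{mE}$ therefore does not involve $\ep$, and so $w(E)\geq0$.

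It follows that every class in $\NE(X)$ has the form $cD+Q$, with $c\geq0$, $Q\in\NE(X)$ and $w(Q)\geq0$. Indeed, this holds for effective classes, and it passes to limits because $c$ is bounded in terms of the degree with respect to an ample divisor. Now suppose that
$$D\equiv(c_1D+Q_1)+(c_2D+Q_2)$$
is a sum of two such classes. Applying $w$ gives $c_1+c_2\geq1$. Then $(c_1+c_2-1)D$, $Q_1$ and $Q_2$ lie in $\NE(X)$ and sum to zero. This cone contains no line, so $Q_1\equiv Q_2\equiv0$, and $D$ is extremal. In the same way, if $mD\equiv cD+Q$ with $Q$ effective and not containing $D$, then $c\geq m$, which forces $c=m$ and $Q=0$.
\end{proof}

To check (b) we use the existence of Lefschetz pencils, in the following form.

\begin{lemma}[See {\cite[\S2.1]{Voisin}}]\label{Lefschetz}
In a very ample linear system on a smooth projective surface, the members that are not nodal form a closed set of codimension at least $2$.
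\end{lemma}

\section{Genus 6 Curves}

A general curve $C$ of genus 6 is a member of $|{-2K}|$ on the smooth quintic del Pezzo surface, and its $g^2_6$'s are given by the five blow-downs to $\PP^2$ (see \cite{SB}). The condition defining $D_6$ then says that $p$ lies on one of the ten lines. The automorphisms of the surface permute the lines transitively, and the pairs $(C,p)$ with $p$ on a fixed line form a projective bundle over that line. So these pairs sweep out one prime divisor.

This prime divisor is $D_6$. Indeed, any other divisorial component would lie over a divisor in $M_6$. But hyperelliptic, trigonal, bielliptic and plane quintic curves have codimension at least 2. Every other curve has finitely many $g^2_6$'s, by Mumford's theorem \cite[IV.5.2]{ACGH} applied to the residual $g^1_4$'s. Each maps the curve birationally onto a sextic, so only finitely many points $p$ occur.

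In $\PP^2\times\PP^1$, with coordinates $(x:y:z)$ and $(u:v)$, fix the point $p=((1:0:0),(1:0))$ and consider
$$Y=\{u(xz-\ep y^2)+vA=0\},\qquad C=Y\cap\{F=0\}.$$
Here $A(x,y,z)$ is a quadratic form in which $x^2$ has coefficient 1, and $F$ is a form of bidegree $(2,2)$ vanishing at $p$. Let $V$ be the affine space of triples $(\ep,A,F)$. Let $U$ be the open set where $C$ is a nodal curve, smooth at $p$ and disjoint from the singular locus of $Y$. By adjunction, $\omega_C=\OO_C(1,1)$ is ample of degree 10, and we obtain a morphism $f:U\to\Mb_{6,1}$.

Give $z$, $v$ and $\ep$ degree $-1$, and give $x,y,u$ degree 0. Grade the coefficients of $A$ and $F$ so that both forms have degree 0. All of these coefficients then have nonnegative degree. Both equations are homogeneous and $p$ is fixed by $\CC^*$, so $U$ and $f$ are invariant.

We need a test for membership in $D_6$ that also applies to singular curves.

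\begin{lemma}\label{Quadric}
If $(C,p)\in D_6$, then for some $p'\in C$ the multiplication map
$$\Sym^2H^0(C,\II_{p'}\otimes\omega_C(-p))\to H^0(C,\omega_C^{\otimes2})$$
has a nonzero kernel.
\end{lemma}

\begin{proof}
Suppose first that $C$, $L$ and $p'$ are as in the definition. By Riemann--Roch, $h^0(K_C-L)\geq2$. Choose independent sections $\alpha_1,\alpha_2$ of $L-p-p'$ and $\beta_1,\beta_2$ of $K_C-L$. Then
$$(\alpha_1\beta_1)\cdot(\alpha_2\beta_2)-(\alpha_1\beta_2)\cdot(\alpha_2\beta_1)$$
is a nonzero element of the kernel. Any point of $D_6$ is the limit of a one-parameter family of such curves. After a base change $p'$ is a section of the family, and we rescale the relation so that it has a nonzero limit.
\end{proof}

Recall that a smooth projective surface is \emph{weak del Pezzo} if $-K$ is nef and big. If $K^2=4$, the blow-up at a point lying on no curve of anticanonical degree zero is again weak del Pezzo, and its anticanonical image is a cubic surface in $\PP^3$ \cite[\S\S8.1, 8.3]{Dolgachev}.

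\begin{proof}[Proof of Theorem \ref{Genus6}]
We check the conditions of Proposition \ref{Criterion}. For $\ep\neq0$ the conic $B=\{xz=\ep y^2\}$ is smooth, and $Y$ is the blow-up of $\PP^2$ along the length 4 scheme $B\cap\{A=0\}$, which misses $(1:0:0)$. Thus $Y$ has only $A_n$ singularities. Its minimal resolution $S$ is the blow-up of four points of $B$, possibly infinitely near.

(a) Take a general point $(C,p)$ of $D_6$. Write the del Pezzo surface as the blow-up of four points of $\PP^2$, in such a way that the line containing $p$ joins two of them. Choose coordinates in which this line is $z=0$, the line joining the other two is $x=0$, and $p=(1:0:0)$. The conics through the four points are spanned by $xz$ and a form $A$ with $A(p)=1$. So $(C,p)$ occurs in our family, with $\ep=0$.

(b) Suppose that $V\setminus U$ has a component of codimension one. By the proof of (a), it is not $\{\ep=0\}$. Since $U$ is preserved by rescaling $F$, the equation of this component is homogeneous in $F$, in the usual sense. It must involve $F$: for any $A$ and any $\ep\neq0$, a general $F$ gives a point of $U$ by Bertini's theorem. Hence, for every $(\ep,A)$, the excluded forms $F$ contain a hypersurface.

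We may, however, choose $(\ep,A)$ so that $Y$ is smooth and $p$ is a general point of $Y$. The hyperplane of curves through $p$ then contains no component of the non-nodal locus in $|{-2K_Y}|$. By Lemma \ref{Lefschetz}, the non-nodal curves have codimension at least 2 in this hyperplane. So do the curves singular at $p$, and we have a contradiction.

(c) Suppose that $\ep\neq0$ and $(C,p)\in D_6$, and take $p'$ as in Lemma \ref{Quadric}. Let $S_1$ be the blow-up of $S$ at $p$, and identify $C$ with its strict transform. All five blown-up points lie on $B$, so $-K_{S_1}=\widetilde B+H$, where $\widetilde B$ is the strict transform of $B$ and $H$ is the class of a line. As $-K_{S_1}\cdot\widetilde B=1$, this divisor is nef. It has degree zero only on exceptional curves disjoint from $\widetilde B$. These lie over singular points of $Y$, so they miss $C$. The anticanonical image of the blow-up $S_2$ of $S_1$ at $p'$ is therefore a cubic surface.

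Since $h^0(K_S)=h^1(K_S)=0$, restriction identifies $H^0(-K_S)$ with $H^0(\omega_C)$, and hence $H^0(-K_{S_2})$ with $H^0(\II_{p'}\otimes\omega_C(-p))$. The relation of Lemma \ref{Quadric} thus gives a section of $-2K_S$ that vanishes on $C$ and vanishes twice at $p$. Because $C\in|{-2K_S}|$ is smooth at $p$, this section is zero. So the cubic surface lies on a quadric, which is impossible.
\end{proof}

\section{Genus 5 Curves}

We begin with a normal form for pointed intersections of three quadrics in $\PP^4$. Let $p=(1:0:0:0:0)$, and let $J$ be the length 4 scheme parametrized by $(1:z:z^2:z^3:0)$ modulo $z^4$. Put
\begin{align*}
R^+&=\langle x_2x_3,\ x_3^2,\ x_1x_4,\ x_2x_4,\ x_3x_4,\ x_4^2\rangle,\\
R&=R^+\oplus\langle x_1x_3,\ x_2^2\rangle.
\end{align*}
Then $R$ is the space of quadrics that contain $J$ and are singular at $p$. Consequently, a net of quadrics whose base scheme contains $J$ and is a smooth curve near $p$ has a unique basis of the form
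\begin{equation}\label{Normal}
\begin{gathered}
x_0x_4+ax_1x_3+bx_2^2+r_1,\\
x_1x_2-x_0x_3+r_2,\qquad x_0x_2-x_1^2+r_3,
\end{gathered}
\end{equation}
with $r_1\in R^+$ and $r_2,r_3\in R$. Let $N$ be the affine space of these nets, and let $N^\circ$ be the open set where the base scheme is a nodal curve. Such a curve is canonically embedded, and hence stable.

\begin{lemma}\label{Chart}
The set $N\setminus N^\circ$ has codimension at least $2$, and the map $N^\circ\to\Mb_{5,1}$ is open.
\end{lemma}

\begin{proof}
The triples of quadrics that do not cut out a nodal curve have codimension at least 2. Otherwise they would contain a hypersurface whose equation is homogeneous of positive degree in one of the quadrics. Fixing the other two so that they cut out a smooth surface would contradict Lemma \ref{Lefschetz}.

Consider the pairs consisting of a net and a point $p'$ near which the base scheme is a smooth curve, such that $4p'$ spans a hyperplane. Every such scheme $4p'$ is projectively equivalent to $J$. So the pairs form a homogeneous bundle with fiber $N$ over the $PGL_5$-orbit of $J$. This irreducible variety dominates the space of nets, and all nonempty fibers have dimension one. The non-nodal pairs therefore have codimension at least 2. By homogeneity, the same holds in $N$.

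Finally, a small deformation of a pointed curve in $N^\circ$ is again an intersection of three quadrics on which $4p$ spans a hyperplane. Since the orbit map of $J$ has local analytic sections, we can put the deformation into the form \eqref{Normal}, keeping the given equations on the central fiber. This proves openness.
\end{proof}

We next enlarge the family so that it includes trigonal curves. Consider the three vectors
\begin{gather*}
l=(x_0,\ x_1,\ x_2+sx_4),\qquad m=(x_1,\ x_2,\ x_3),\\
q=(x_0x_4-\ep x_2^2+r,\ q_2,\ q_3),
\end{gather*}
where $r\in R^+$ and $q_2,q_3\in R$. Let $V$ be the affine space of tuples $(\ep,s,t,r,q_2,q_3)$. Using the cross and dot products, define $C\subset\PP^4$ by
\begin{equation}\label{Family}
Q:=l\times m+tq=0,\qquad l\cdot q=m\cdot q=0.
\end{equation}
These equations are homogeneous for the grading
\begin{gather*}
\deg(x_0,\ldots,x_4)=(0,-1,-2,-3,-5),\\
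\deg(\ep,s,t)=(-1,3,1),\qquad\deg q=(-5,-4,-3).
\end{gather*}
The monomials of $R^+$ have degree at most $-5$, and those of $R$ have degree at most $-4$. So the coefficients of $r,q_2,q_3$ have nonnegative degree, and $\ep$ is the only coordinate of negative degree on $V$.

We have the identities
$$l\cdot Q=t\,(l\cdot q),\quad m\cdot Q=t\,(m\cdot q),\quad q\times Q=(m\cdot q)\,l-(l\cdot q)\,m.$$
If $t\neq0$, they show that $C$ is cut out by $Q_1/t,Q_2,Q_3$. These quadrics have the form \eqref{Normal}, with $a=1/t$ and $a+b=-\ep$. Keeping $s$ as an extra coordinate, we obtain an isomorphism
\begin{equation}\label{Iso}
V\cap\{t\neq0\}\cong\mathbb{A}^1\times(N\cap\{a\neq0\}).
\end{equation}
For any $t$, the identities show that where $l_i\neq0$ the three equations $l\cdot q=0$ and $Q_j=0$, $j\neq i$, imply the other two. The same holds with $m$ in place of $l$. If $s\neq0$, then $l$ and $m$ have no common zero. Thus, over the locus $(s,t)\neq(0,0)$, the family is locally defined by three equations, and it is flat wherever its fibers are curves.

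\begin{lemma}\label{Orders}
At every point of $V$, the scheme $C$ is a smooth curve near $p$. In the chart $x_0=1$, the function $z=x_1$ is a local parameter, and
$$x_2=z^2+O(z^3),\qquad x_3=z^3+O(z^4),\qquad x_4=\ep z^4+O(z^5).$$
\end{lemma}

\begin{proof}
In this chart $l_1=1$, so the equations of $C$ are
\begin{align*}
x_2&=x_1^2-tq_3,\\
x_3&=x_1x_2+sx_1x_4+tq_2,\\
x_4&=\ep x_2^2-r-x_1q_2-(x_2+sx_4)q_3.
\end{align*}
The right sides have no linear terms. Hence $C$ is smooth at $p$ with parameter $x_1$, and $x_2,x_3,x_4$ have order at least 2. Elements of $R$ then have order at least 3, and so do $x_3$ and $x_4$. It follows that elements of $R$ have order at least 4, and so does $x_4$. Elements of $R^+$ therefore have order at least 5, which gives the expansions.
\end{proof}

\begin{lemma}\label{Trigonal}
If $s=1$ and $t=\ep=0$, then $C$ is a smooth curve for general $r,q_2,q_3$.
\end{lemma}

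\begin{proof}
The equations $l\times m=0$ define a smooth cubic scroll. On it $C$ moves in a linear system, with local equation $l\cdot q$ where $l\neq0$ and $m\cdot q$ where $m\neq0$. The only point of the scroll with $x_3=x_4=0$ is $p$. At any other point we can give $q$ an arbitrary value by varying the coefficients of $x_3^2$ and $x_4^2$. So $p$ is the only base point, and we conclude by Bertini's theorem and Lemma \ref{Orders}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Genus5}]
Let $U\subset V$ be the invariant open set where either $t\neq0$ and $C$ is a nodal curve, or $s\neq0$ and $C$ is a smooth curve. The family over $U$ is flat with reduced fibers, so all of its fibers are connected, of degree 8 and genus 5. We obtain an invariant morphism $f:U\to\Mb_{5,1}$. The divisor $W$ is irreducible \cite{Arbarello}, and we check the conditions of Proposition \ref{Criterion}.

(a) By Lemma \ref{Trigonal}, a general point of $\{\ep=0\}$ gives a smooth curve. It has $t\neq0$, and it maps to $W$ by Lemma \ref{Orders}. By \eqref{Iso} and Lemma \ref{Chart}, the set $f(U\cap\{t\neq0\})$ is open. Since it meets $W$, it contains a dense subset of $W$.

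(b) The hyperplane $\{t=0\}$ meets $U$ by Lemma \ref{Trigonal}. Every other irreducible hypersurface meets $U$ by \eqref{Iso} and Lemma \ref{Chart}.

(c) Suppose that $\ep\neq0$. By Lemma \ref{Orders}, the sections $x_0,\ldots,x_4$ of $\OO_C(1)$ vanish at $p$ to orders $0,1,2,3,4$, so they are independent. We have $\OO_C(1)=\omega_C$, by adjunction if $t\neq0$ and by Riemann--Roch if $t=0$. The five sections thus form a basis of $H^0(\omega_C)$, and $h^0(\omega_C(-5p))=0$. By semicontinuity, $(C,p)\notin W$.
\end{proof}

Both theorems are now proved. We close by reading off from \eqref{Normal} the statement from which Jensen deduces Theorem \ref{Genus5}.

His map $\phi_5:\Mb_{5,1}\dashrightarrow\Mb_{0,4}$ is defined as follows. The quadrics containing $C$ and its tangent line $T_pC$ cut out a surface $S$, which meets the osculating hyperplane in $T_pC$ and a residual curve $\Gamma$. Blow up $S$ at $p$, and again at the tangent direction of $C$. The second exceptional curve is marked by its intersections with the first one and with $T_pC$, $C$ and $\Gamma$.

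Let $B=BN^1_{4,(0,3)}$ be the divisor defined by the condition that $h^0(3p+p')\geq2$ for some $p'\in C$. It is irreducible \cite[Theorem 1.2]{EH}. Like Jensen, we use Logan's relation $B\equiv W+T$, where $T$ is the trigonal divisor (\cite[Theorem 4.5]{Logan}, as quoted in \cite{Jensen}).

\begin{proposition}
The divisor $B$ is the pullback under $\phi_5$ of a boundary point of $\Mb_{0,4}$.
\end{proposition}

\begin{proof}
The surface $S$ is cut out by the first two quadrics of \eqref{Normal}, and has local coordinates $x_1,x_2$. If these are given orders 1 and 2, then on $S$ we have $x_4=-x_2(ax_1^2+bx_2+\text{terms of order}\geq3)$. In the coordinate $x_2/x_1^2$, the four marked points are therefore $\infty$, $0$, $1$ and $-a/b$. So $\phi_5$ is given by the function $\tau=b/(a+b)$, and $\tau=0$ is a boundary point.

On $N^\circ$, the divisor $W$ is given by $a+b=0$, since $x_4=-(a+b)z^4+O(z^5)$ on $C$. The divisor $B$ is given by $b=0$, since the osculating plane $x_3=x_4=0$ meets $C$ in length 4 when $b=0$ and in length 3 otherwise. The image of $N^\circ$ is open, and it meets every prime divisor other than $T$ and the divisors $\Delta_1,\ldots,\Delta_4$ of reducible curves. Hence the divisors of zeros and poles of $\tau$ are $B+E$ and $W+E'$, where $E$ and $E'$ are effective combinations of $T,\Delta_1,\ldots,\Delta_4$ with no common component. Logan's relation gives $E'\equiv T+E$. The classes $T,\Delta_1,\ldots,\Delta_4$ are independent, by \cite{AC} and because $T$ has nonzero $\lambda$-coefficient. So $E'=T+E$, and therefore $E=0$.
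\end{proof}

\end{document}
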